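\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}

\def\<{\langle}
\def\>{\rangle}
\def\Ae{\mathcal A}
\def\Be{\mathcal B}
\def\Ce{\mathcal C}
\def\De{\mathcal D}
\def\Me{\mathcal M}
\def\Lc{\mathcal L}
\def\Rc{\mathcal R}

\title{A short proof of the structure theorems for strongly additive states
and Markov triplets on the CAR algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Jen\v cov\'a's description of the faithful states
on the CAR algebra that saturate strong subadditivity or form a Markov triplet,
including the block decomposition in the even case. The theory of sufficient
subalgebras is replaced by the minimization of a quadratic function.
\end{abstract}

\section{Introduction}

Lieb and Ruskai \cite{liebruskai} proved that every density matrix $\rho$ on
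$\mathcal H_A\otimes\mathcal H_B\otimes\mathcal H_C$ obeys the strong
subadditivity inequality
\[
S(\rho)+S(\rho_B)\le S(\rho_{AB})+S(\rho_{BC}).
\]
A state attaining equality is called strongly additive. By the theorem of Hayden,
Jozsa, Petz and Winter \cite{hjpw}, such states are the direct sums
$\bigoplus_j x_j\otimes y_j$ associated with splittings
$\mathcal H_B=\bigoplus_j\mathcal H_j\otimes\mathcal K_j$. Other proofs are in
\cite{mope,japetz}.

On the CAR algebra, observables in disjoint regions need not commute. The
inequality still holds \cite{armo}, and a condition for equality appears in
\cite{belpit}. Moriya \cite{moriya} showed that an even state is strongly
additive exactly when it has the Markov property of Accardi and Frigerio
\cite{acfrig}. The structure of these states was determined by Jen\v cov\'a
\cite[Theorems 5--8]{jencova}. A faithful state is strongly additive precisely
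when its density is a product $xy$ of positive elements localized in $AB$ and
$BC$. It is a Markov triplet precisely when $y$ can be taken even. Finally, even
Markov triplets have a graded version of the above direct sum decomposition.

The proof in \cite{jencova} relies on Petz's characterizations of sufficient
subalgebras, the factorization theorem of \cite{japetz}, the fixed point algebra
of a generalized conditional expectation \cite{acccec}, the ergodic theorem and
Takesaki's theorem. The even case takes four further lemmas on subalgebras,
commutants and central projections. The purpose of this note is to prove all four
theorems without these tools. Besides the basic properties of the CAR algebra and
of trace preserving conditional expectations, we use only linear algebra and the
Schwarz inequality for completely positive maps.

There are three simplifications. The consequences of strong additivity and of the
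Markov property are both read off from the uniqueness of the minimizer of one
quadratic function. The factorization comes from applying an orthogonal
projection to the identity $\sigma c=(\sigma c\rho^{-1})\rho$. In the even case,
a twist that fixes all even elements reduces the problem to an ordinary tensor
product, where all blocks are treated alike.

Several ideas are borrowed. The quadratic function is the one in Kosaki's formula
for relative entropy \cite{kosaki}, see also \cite{puwo}. Lemma~\ref{lemma:main}(i)
is a form of Petz's equality condition \cite{petz}, and its derivation through
resolvents is close to \cite{petz03,jeru}. The pair of states to be compared, the
algebra $\Ce$, the choice of the factor $x$ and the easy half of
Theorem~\ref{thm:ssa} are as in \cite{jencova}. The twist is the Jordan--Wigner
(Klein) transformation, and the decomposition of two commuting operators with
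overlapping supports is the argument of Bravyi and Vyalyi \cite{brvy}.

Section 2 contains the minimization lemma and the facts about the CAR algebra.
The lemma is applied to strongly additive states and Markov triplets in
Section 3, and the structure theorems are proved in Section 4. We end by matching
our block decomposition with that of \cite{jencova}, where a commutation condition
is left implicit.

\section{Preliminaries}

\subsection{Relative entropy and subalgebras}\label{sec:rel}

Let $\Ae$ be a finite dimensional $C^*$-algebra with a faithful tracial state
$\tau$. By a subalgebra we mean a $*$-subalgebra containing $1$. The trace
preserving conditional expectation $E_\Me$ onto a subalgebra $\Me$ is the
orthogonal projection for the inner product $\tau(a^*b)$. It is a unital
completely positive $\Me$-bimodule map. In particular, it sends positive
invertible elements to positive invertible elements.

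Fix $\Me$ and two faithful states $\varphi=\tau(\rho\,\cdot)$ and
$\psi=\tau(\sigma\,\cdot)$, with relative entropy
$S(\varphi,\psi)=\varphi(\log\rho-\log\sigma)$. Put
\begin{equation}\label{eq:C}
\Delta a=\sigma a\rho^{-1},\qquad
\Ce=\{a\in\Ae:\ \Delta^na\in\Me\ \text{ for all } n\in\mathbb Z\}.
\end{equation}
Then $\Ce$ is a linear subspace of $\Me$ and $\Delta\Ce=\Ce$.

\begin{lemma}\label{lemma:main}
\begin{enumerate}
\item[(i)] $S(\varphi,\psi)\ge S(\varphi|_\Me,\psi|_\Me)$, with equality if and
only if $1\in\Ce$.
\item[(ii)] If $F:\Ae\to\Me$ is a unital completely positive map with
$\varphi\circ F=\varphi$ and $\psi\circ F=\psi$, then every fixed point of $F$
lies in $\Ce$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\<a,b\>=\varphi(a^*b)$. Since $\<z,\Delta z\>=\psi(zz^*)$, the operator
$\Delta$ is positive definite for this inner product. For $a\in\Ae$ and $t>0$,
consider
\[
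q_{a,t}(z)=\psi(zz^*)+t\,\varphi\big((a-z)^*(a-z)\big),\qquad z\in\Ae.
\]
Completing the square, with $z_{a,t}=t(\Delta+t)^{-1}a$, gives
\begin{equation}\label{eq:square}
q_{a,t}(z)=\<z-z_{a,t},(\Delta+t)(z-z_{a,t})\>+t\<a,a\>-t^2\<a,(\Delta+t)^{-1}a\>.
\end{equation}
So $z_{a,t}$ is the unique minimizer of $q_{a,t}$. For distinct $\lambda>0$, the
functions $n\mapsto\lambda^n$ are linearly independent, and so are the functions
$t\mapsto(\lambda+t)^{-1}$. Hence the powers $\Delta^n$ and the resolvents
$(\Delta+t)^{-1}$ have the same linear span, that of the spectral projections of
$\Delta$. Therefore
\begin{equation}\label{eq:min}
a\in\Ce\iff z_{a,t}\in\Me\ \text{ for all } t>0.
\end{equation}

(i) Let $m(t)$ and $m_0(t)$ be the minima of $q_{1,t}$ over $\Ae$ and over $\Me$.
We have $(\log\Delta)1=\log\sigma-\log\rho$ and
$-\log\lambda=\int_0^\infty\big(\frac1{\lambda+t}-\frac1{1+t}\big)dt$, so by
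(\ref{eq:square}),
\[
S(\varphi,\psi)=-\<1,(\log\Delta)1\>
=\int_0^\infty\Big(\frac{t-m(t)}{t^2}-\frac1{1+t}\Big)dt .
\]
The same formula in the algebra $\Me$ has $m_0$ in place of $m$. Thus
\[
S(\varphi,\psi)-S(\varphi|_\Me,\psi|_\Me)=\int_0^\infty\frac{m_0(t)-m(t)}{t^2}\,dt .
\]
The integrand is continuous and nonnegative, and it vanishes at $t$ exactly when
$z_{1,t}\in\Me$. Now use (\ref{eq:min}).

(ii) Let $F(a)=a$. The Schwarz inequality $F(b)^*F(b)\le F(b^*b)$ \cite{choi},
for $b=z^*$ and $b=a-z$, gives $q_{a,t}(F(z))\le q_{a,t}(z)$. By uniqueness of
the minimizer, $z_{a,t}=F(z_{a,t})\in\Me$, and (\ref{eq:min}) applies again.
\end{proof}

\subsection{The CAR algebra}

The facts in this subsection are standard, see \cite{armo}. For a finite set
$I\subset\mathbb Z$, let $\Ae_I\cong M_{2^{|I|}}(\mathbb C)$ be the unital
$C^*$-algebra generated by $a_i$, $i\in I$, where
\[
a_ia_j+a_ja_i=0,\qquad a_ia_j^*+a_j^*a_i=\delta_{ij}.
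\]
We work inside one such algebra, with its tracial state $\tau$, and write $E_I$
for $E_{\Ae_I}$. The ordered products of distinct self-adjoint unitaries
$a_i+a_i^*$ and $\sqrt{-1}\,(a_i-a_i^*)$, $i\in I$, form an orthonormal basis of
$\Ae_I$. Consequently,
\begin{equation}\label{eq:cs}
E_IE_J=E_{I\cap J},\qquad E_\emptyset=\tau(\cdot)1.
\end{equation}

The parity automorphism $\Theta$ is given by $\Theta(a_i)=-a_i$. The even and odd
parts of $d$ are $d_\pm=\frac12(d\pm\Theta(d))$. As $\Theta$ preserves $\tau$, it
commutes with $E_\Me$ whenever $\Theta(\Me)=\Me$.

Let $I\cap J=\emptyset$. Even elements of $\Ae_J$ commute with $\Ae_I$, while odd
ones anticommute with $a_i$ and $a_i^*$ for $i\in I$. The even self-adjoint
unitary $v_I=\prod_{i\in I}(a_i^*a_i-a_ia_i^*)\in\Ae_I$ also anticommutes with
these generators. With $P_I=\frac12(1+v_I)$, define the twist
\begin{equation}\label{eq:twist}
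\pi_I(d)=P_Id+(1-P_I)\Theta(d)=d_++v_Id_-,\qquad d\in\Ae_J.
\end{equation}
By the first expression, $\pi_I$ is a unital $*$-homomorphism, and it is injective
because $\Ae_J$ is simple. By the second, it commutes with $\Theta$ and fixes
even elements, and its range commutes with $\Ae_I$. Comparing dimensions, we get
\begin{equation}\label{eq:tensor}
\Ae_{I\cup J}=\Ae_I\otimes\pi_I(\Ae_J).
\end{equation}
Here and below, the tensor product of commuting full matrix algebras is
identified with the span of their products.

\section{Strong additivity and the Markov property}

From now on, $A,B,C\subset\mathbb Z$ are finite and disjoint, $AB$ stands for
$A\cup B$ and so on, and $\varphi=\tau(\rho\,\cdot)$ is a faithful state on
$\Ae=\Ae_{ABC}$. Its restriction $\varphi_I$ to $\Ae_I$ has density
$\rho_I=E_I(\rho)$. Densities are taken with respect to $\tau$, which changes the
usual density matrices only by positive constants. We use the notation
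(\ref{eq:C}) with
\[
\Me=\Ae_{AB},\qquad \sigma=\rho_{BC},\qquad \psi=\varphi\circ E_{BC}.
\]

\subsection{Equality in strong subadditivity}

The von Neumann entropy of $\varphi_I$ is
$S(\varphi_I)=|I|\log2-\varphi(\log\rho_I)$. By (\ref{eq:cs}), the density of
$\psi|_\Me$ is $\rho_B$, so
\[
S(\varphi_{AB})+S(\varphi_{BC})-S(\varphi)-S(\varphi_B)
=S(\varphi,\psi)-S(\varphi|_\Me,\psi|_\Me).
\]
The state $\varphi$ is strongly additive if the left side is zero.
Lemma~\ref{lemma:main}(i) thus takes the following form.

\begin{lemma}\label{lemma:ssa}
The state $\varphi$ is strongly additive if and only if $1\in\Ce$.
\end{lemma}

\subsection{Markov triplets}

One calls $\varphi$ a Markov triplet if some unital completely positive map
$F:\Ae\to\Ae_{AB}$ satisfies
\begin{equation}\label{eq:markov}
F(ad)=aF(d)\ \ (a\in\Ae_A,\ d\in\Ae),\qquad F(\Ae_{BC})\subseteq\Ae_B,\qquad
\varphi\circ F=\varphi.
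\end{equation}

\begin{lemma}\label{lemma:markov}
If $\varphi$ is a Markov triplet, then $\Ae_A\subseteq\Ce$. In particular,
$\varphi$ is strongly additive.
\end{lemma}

\begin{proof}
We first check, as in \cite{jencova}, that $F$ preserves $\psi$. The products
$ad$ with $a\in\Ae_A$, $d\in\Ae_{BC}$ span $\Ae$, and
$\psi(ad)=\tau(a)\varphi(d)$ by (\ref{eq:cs}). Since $F(d)\in\Ae_B$,
\[
\psi(F(ad))=\psi(aF(d))=\tau(a)\varphi(F(d))=\psi(ad).
\]
As $F$ fixes $\Ae_A$ pointwise, Lemma~\ref{lemma:main}(ii) gives
$\Ae_A\subseteq\Ce$.
\end{proof}

\section{The structure of strongly additive states and Markov triplets}

If $\rho=xy$ with $x,y\ge0$, then $x$ and $y$ are invertible because $\rho$ is,
and they commute because $\rho=\rho^*$.

\begin{thm}\label{thm:ssa}
A faithful state $\varphi$ is strongly additive if and only if $\rho=xy$ for some
positive $x\in\Ae_{AB}$ and $y\in\Ae_{BC}$. In that case $\Ce$ is a subalgebra,
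one can take $x=E_\Ce(\rho)$, and then $y$ commutes with $\Ce$.
\end{thm}

\begin{proof}
Let $\rho=xy=yx$ and put $x_0=E_{BC}(x)\in\Ae_B$. Applying $E_{BC}$ gives
$\sigma=x_0y=yx_0$. Hence $\Delta^n1=\sigma^n\rho^{-n}=x_0^nx^{-n}\in\Ae_{AB}$
for all $n$, and $\varphi$ is strongly additive by Lemma~\ref{lemma:ssa}.

Conversely, let $1\in\Ce$. Then $\sigma^n\rho^{-n}$ is an invertible element of
$\Ae_{AB}$ for each $n$. Since
$\Delta^na=(\sigma^na\sigma^{-n})(\sigma^n\rho^{-n})$, we have
\[
\Ce=\{a\in\Ae:\ \sigma^na\sigma^{-n}\in\Ae_{AB}\ \text{ for all } n\in\mathbb Z\}.
\]
So $\Ce$ is closed under products and adjoints. Put $x=E_\Ce(\rho)$ and
$x_0=E_\Ce(\sigma)$. These are positive invertible elements of
$\Ce\subseteq\Ae_{AB}$.

Let $c\in\Ce$. Then $\Delta c\in\Ce$, so applying $E_\Ce$ to
$\sigma c=(\Delta c)\rho$ gives $x_0c=(\Delta c)x$. Eliminating $\Delta c$ from
these two equations, we obtain
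\[
(x_0^{-1}\sigma)\,c=c\,(x^{-1}\rho),\qquad c\in\Ce.
\]
For $c=1$ this says that $y:=x^{-1}\rho$ equals $x_0^{-1}\sigma$. For general $c$
it then says that $y$ commutes with $\Ce$. Thus $\rho=xy$ and
$y=x^{-1/2}\rho x^{-1/2}\ge0$.

It remains to see that $y\in\Ae_{BC}$. For $c\in\Ce$,
\[
\sigma^nE_{BC}(c)\sigma^{-n}=E_{BC}(\sigma^nc\sigma^{-n})
\in E_{BC}(\Ae_{AB})\subseteq\Ae_{AB}.
\]
So the orthogonal projection $E_{BC}$ leaves $\Ce$ invariant, and therefore
commutes with $E_\Ce$. As $\sigma\in\Ae_{BC}$, it follows that $x_0\in\Ae_{BC}$
and $y=x_0^{-1}\sigma\in\Ae_{BC}$.
\end{proof}

\begin{thm}\label{thm:markov}
Let $A\ne\emptyset$. A faithful state $\varphi$ is a Markov triplet if and only
if $\rho=xy$ for some positive $x\in\Ae_{AB}$ and some positive even
$y\in\Ae_{BC}$.
\end{thm}

\begin{proof}
For a Markov triplet, Lemma~\ref{lemma:markov} and Theorem~\ref{thm:ssa} give a
factorization in which $y\in\Ae_{BC}$ commutes with $\Ae_A$. With $u=a_i+a_i^*$
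for some $i\in A$, we get $\Theta(y)=uyu=y$.

Conversely, let $\rho=xy=yx$ with $y$ even. The element $y_0=E_{AB}(y)\in\Ae_B$
is even, positive and invertible, and $\rho_{AB}=xy_0=y_0x$. Hence
$w=y^{1/2}y_0^{-1/2}\in\Ae_{BC}$ commutes with $\Ae_A$ and with $x$. The map
\[
F(a)=E_{AB}(w^*aw)
\]
is therefore unital, completely positive, and has the first two properties in
(\ref{eq:markov}). The third holds because
\[
\varphi(F(a))=\tau(xy_0w^*aw)=\tau(xwy_0w^*a)=\tau(xya)=\varphi(a).\qedhere
\]
\end{proof}

The assumption $A\neq\emptyset$, tacit in \cite{jencova}, was used only for
necessity. It cannot be omitted there, since for $A=B=\emptyset$ every state is a
Markov triplet. The map $F$ is the generalized conditional expectation of
\cite{acccec}, written in terms of $y$.

\subsection{Even Markov triplets}

The state $\varphi$ is even if $\Theta(\rho)=\rho$.

\begin{thm}\label{thm:even}
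For an even faithful state $\varphi$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\varphi$ is a Markov triplet.
\item[(ii)] $\varphi$ is strongly additive.
\item[(iii)] $\rho=xy$ with positive $x\in\Ae_{AB}$ and $y\in\Ae_{BC}$.
\item[(iv)] $\rho=xy$ with positive even $x\in\Ae_{AB}$ and $y\in\Ae_{BC}$.
\end{enumerate}
\end{thm}

\begin{proof}
We have already shown (iv)$\Rightarrow$(i)$\Rightarrow$(ii)$\Leftrightarrow$(iii).
Assume (ii). Since $\rho$ and $\sigma$ are even, $\Theta(\Ce)=\Ce$. So the
factors $x=E_\Ce(\rho)$ and $y=x^{-1}\rho$ of Theorem~\ref{thm:ssa} are even.
\end{proof}

Let $\pi$ be the twist $\pi_A$ on $\Ae_{BC}$, and let
$\hat\Ae_C=\pi_B(\Ae_C)=(\Ae_C)_++v_B(\Ae_C)_-$. By (\ref{eq:tensor}),
\begin{equation}\label{eq:three}
\Ae=\Ae_A\otimes\pi(\Ae_{BC}),\qquad \Ae_{AB}=\Ae_A\otimes\pi(\Ae_B),\qquad
\Ae_{BC}=\Ae_B\otimes\hat\Ae_C.
\end{equation}
A \emph{graded splitting} of $\Ae_B$ consists of nonzero projections
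$P_1,\dots,P_m\in\Ae_B$ with sum $1$, factorizations
$P_j\Ae_BP_j=\Be_j\otimes\tilde\Be_j$ into full matrix algebras with unit $P_j$,
and an involution $j\mapsto j'$ of the indices, such that
\[
\Theta(P_j)=P_{j'},\qquad \Theta(\Be_j)=\Be_{j'},\qquad
\Theta(\tilde\Be_j)=\tilde\Be_{j'}.
\]
Given such a splitting, the projections $Q_j=\pi(P_j)$ have sum $1$, and
(\ref{eq:three}) gives
\[
Q_j\Ae Q_j=\Lc_j\otimes\Rc_j,\qquad\text{where }\
\Lc_j=\Ae_A\otimes\pi(\Be_j),\quad \Rc_j=\pi(\tilde\Be_j\otimes\hat\Ae_C).
\]

\begin{thm}\label{thm:blocks}
An even faithful state $\varphi$ is a Markov triplet if and only if, for some
graded splitting of $\Ae_B$,
\begin{equation}\label{eq:blocks}
\rho=\bigoplus_{j=1}^m x_j\otimes y_j
\end{equation}
with positive $x_j\in\Lc_j$, $y_j\in\Rc_j$ satisfying $\Theta(x_j)=x_{j'}$ and
$\Theta(y_j)=y_{j'}$.
\end{thm}

\begin{proof}
Given (\ref{eq:blocks}), the elements $x=\sum_jx_j\in\Ae_{AB}$ and
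$y=\sum_jy_j\in\pi(\Ae_{BC})$ are positive and even, and $\rho=xy$. By
(\ref{eq:twist}), even elements of $\pi(\Ae_{BC})$ lie in $\Ae_{BC}$. So
$\varphi$ is a Markov triplet by Theorem~\ref{thm:even}.

Conversely, take $x,y$ from Theorem~\ref{thm:even}(iv). Let
\[
\Be=\{b\in\Ae_B:\ by=yb\}
\]
and let $\tilde\Be$ be its commutant in $\Ae_B$. Both are $\Theta$-invariant
subalgebras. Choose bases $(e_\alpha)$ of $\Ae_A$ and $(f_\beta)$ of $\hat\Ae_C$,
and use (\ref{eq:three}) to write $x=\sum_\alpha e_\alpha\pi(b_\alpha)$ and
$y=\sum_\beta\tilde b_\beta f_\beta$ with $b_\alpha,\tilde b_\beta\in\Ae_B$.
Since $y=\pi(y)$,
\[
0=[x,y]=\sum_\alpha e_\alpha\,\pi([b_\alpha,y]),\qquad
0=[b,y]=\sum_\beta[b,\tilde b_\beta]f_\beta\quad(b\in\Be).
\]
Hence all $b_\alpha$ lie in $\Be$ and all $\tilde b_\beta$ lie in $\tilde\Be$.

Let $P_1,\dots,P_m$ be the minimal central projections of $\Be$, which $\Theta$
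permutes. By the structure of subalgebras of a full matrix algebra,
$\Be_j=P_j\Be$ and $\tilde\Be_j=P_j\tilde\Be$ are full matrix algebras with
$P_j\Ae_BP_j=\Be_j\otimes\tilde\Be_j$. This is a graded splitting. As $P_j$
commutes with each $b_\alpha$ and with $y$, the projection $Q_j$ commutes with
$x$ and $y$. So $x_j=Q_jx\in\Lc_j$ and $y_j=Q_jy=\pi(P_jy)\in\Rc_j$ are positive
and satisfy (\ref{eq:blocks}). The parity conditions hold because $x,y$ are even
and $\Theta(Q_j)=Q_{j'}$.
\end{proof}

\paragraph{Comparison with the original statement.}
Number the indices so that $j'=j$ for $j\le k$ and the others form consecutive
pairs. With $z_l=x_{k+2l+1}$ and $w_l=y_{k+2l+1}$, (\ref{eq:blocks}) becomes the
formula of \cite[Theorem 8]{jencova},
\[
\rho=\bigoplus_{j=1}^kx_j\otimes y_j\ \oplus
\bigoplus_{l=0}^{(m-k)/2-1}\big(z_l\otimes w_l\oplus\Theta(z_l\otimes w_l)\big),
\]
with $x_j,y_j$ even for $j\le k$. There the factors are placed in the following
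algebras, each understood to be cut down to its block by $Q_j$.

For $j\le k$ we have $Q_j=P_j$, and the algebras are $\Ae_A\vee\Be_j$ and
$\tilde\Be_j\vee\hat\Ae_C$. The first equals $\Lc_j$, since $v_A\in\Ae_A$ and
$\Theta(\Be_j)=\Be_j$. The second has the same even elements as its image $\Rc_j$
under $\pi$.

For $j=k+2l+1$ the algebras are
\[
\De_l=\Ae_A\vee\big(P_A\Be_j+(1-P_A)\Be_{j'}\big),\qquad
\tilde\De_l=\big(P_A\tilde\Be_j+(1-P_A)\tilde\Be_{j'}\big)\vee\hat\Ae_C.
\]
From $P_A\pi(d)=P_Ad$ and $(1-P_A)\pi(d)=(1-P_A)\Theta(d)$ we get $\De_l=\Lc_j$
and $\tilde\De_l=P_A\Rc_j+(1-P_A)\Rc_j\supseteq\Rc_j$. Since $\Rc_j$ is the
commutant of $\Lc_j$ in the block, it consists exactly of the elements of
$\tilde\De_l$ that commute with $\De_l$.

The two statements therefore coincide when the notation $z_l\otimes w_l$ is taken
to mean that $w_l$ commutes with $\De_l$. Without this condition, sufficiency
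would fail. For example, let $A$, $B=\{i\}$ and $C$ be single sites,
$P_{1,2}=\frac12(1\pm(a_i+a_i^*))$ and $\rho=1+\frac12v_Av_C$. Then
$z=Q_1\in\De_0$ and $w=Q_1\rho\in\tilde\De_0$ are positive and
$\rho=zw+\Theta(zw)$. But $\sigma=1$ and $\Delta^{-1}1=\rho\notin\Ae_{AB}$, so
this state is not strongly additive.

\end{document}
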